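\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\eps{\varepsilon}

\begin{document}

\title[Curvature estimate for Gauss maps]{A maximum principle proof of the curvature
estimate for Gauss maps with exceptional values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D35, 53C42; Secondary 30F45, 53A10, 53A15}

\begin{abstract}
We give a short, self-contained proof of Kawakami's curvature estimate for the metric
$(1+|g|^{2})^{m}|\omega|^{2}$ on an open Riemann surface, where the meromorphic function $g$
omits at least $m+3$ values. The case $m=2$ is Fujimoto's estimate for minimal surfaces in
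Euclidean three-space. The proof consists of one Laplacian computation and one second derivative
test on a geodesic disk, and it gives an explicit constant.
\end{abstract}

\maketitle

\section*{Introduction}
Fujimoto \cite{Fu1988} proved that a minimal surface in $\R^{3}$ whose Gauss map misses five points
satisfies $|K|^{1/2}\leq C/d$, where $K$ is the Gaussian curvature and $d$ is the distance to the
boundary. Hence the Gauss map of a complete nonflat minimal surface misses at most four points.
Kawakami \cite{Ka2013} showed that the same estimate holds for every metric
$(1+|g|^{2})^{m}|\omega|^{2}$ for which $g$ has at least $m+3$ exceptional (that is, omitted) values.
This covers maxfaces, improper affine fronts and flat fronts as well.

We know of two earlier ways to prove this estimate. The first, used in
\cite{Fu1988, Fu1992, Ka2013} and recently by Liu \cite{Li2026}, starts from a weighted bound for
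the derivative of a meromorphic function with exceptional values on a Euclidean disk.
One then builds a flat metric away from the critical points of $g$, develops it on a maximal disk,
shows that a divergent radius cannot end at a critical point, and estimates the length of that
radius in the original metric. The second is due to Ros \cite{Ro2002} for minimal surfaces, and to
Kasao and Kawakami \cite{KK2024} and Kasao \cite{Ks2026} for general $m$. It uses normal families and
rescaling to reduce the problem to a complete metric of bounded curvature on the unit disk. In
\cite{Ks2026}, for example, this case is excluded by combining the same derivative bound with Yau's
Schwarz lemma \cite{Ya1978} and a complete flat metric.

The derivative bound is itself proved by a Laplacian computation followed by the maximum principle
argument of Ahlfors \cite{Ah1938}. The purpose of this paper is to show that these two steps already
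prove the whole theorem if they are carried out in the given metric instead of on a Euclidean disk.
We multiply $|K|^{1/2}$ by an explicit function of $g$ to obtain a function $u$ with
$$
|K|\leq u^{2}, \qquad \Delta\log u\geq cu^{2},
$$
and we examine the maximum of $(R^{2}-r^{2})u$ on a geodesic disk of radius $R$. The curvature
contributes an error which is linear in $u$, and the quadratic term absorbs it. No Schwarz lemma,
flat metric, normal family or uniformization is used. The critical points of $g$ need no discussion,
because $u$ vanishes there. The only background required is geodesic polar coordinates.

Both steps have precedents. Our weight is a variant of the classical negatively curved metrics on a
punctured sphere (see \cite{Rb1939, MS1983}), and its computation parallels the one behind the
derivative bound in \cite{Fu1992, Li2026}. The cut-off argument is that of Calabi \cite{Ca1958} and
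Cheng and Yau \cite{CY1975}. Versions in which the unknown function itself controls the curvature
occur in affine differential geometry (see \cite{LXSJ2010}). Weighting the curvature by a function
of the Gauss map is familiar from Ecker and Huisken \cite{EH1990}. The closest work we know is that of
Al\'{\i}as and Mero\~no \cite{AM2026}. They derive an inequality of the above type for a minimal
surface whose Gauss map omits an open set, and deduce the theorems of Bernstein and Osserman from
the Omori--Yau principle. They use the omitted open set both in the weight and in verifying that
principle on complete surfaces. Our contribution is the observation that a suitable weight and a
local argument reach the optimal finite number of exceptional values, with the pointwise estimate.

Section 1 states the theorem and Section 2 contains its entire proof. In Section 3 we record the
consequences for surfaces, and show that changing one exponent gives the known extension to totally
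ramified values.

\section{Main results}
Riemann surfaces are connected, and conformal metrics are smooth and positive definite. A curve
$\Gamma\colon[0,\ell)\to\Sigma$ is \emph{divergent} if it eventually stays outside each compact subset of
$\Sigma$. We write $d(p)\in(0,\infty]$ for the infimum of the lengths of divergent curves starting at
$p$, and read $C/\infty$ as $0$. The following is the main theorem of \cite{Ka2013}.

\begin{theorem}\label{main}
Let $m$ be a positive integer and let $E\subset\C\cup\{\infty\}$ be a set of at least $m+3$ points.
There is a constant $C=C(m,E)>0$ with the following property. If $g$ is a meromorphic function
omitting $E$ and $\omega$ is a holomorphic $1$-form on an open Riemann surface $\Sigma$, and
\begin{equation}\label{metric}
ds^{2}=(1+|g|^{2})^{m}|\omega|^{2}
\end{equation}
is a conformal metric on $\Sigma$, then its Gaussian curvature $K$ satisfies
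\begin{equation}\label{estimate}
|K(p)|^{1/2}\leq\frac{C}{d(p)}\qquad(p\in\Sigma).
\end{equation}
\end{theorem}

A value of $C$ is given in (\ref{constant}). For $m=0$ the metric is flat, so (\ref{estimate}) is
trivial.

\begin{corollary}[\cite{Ka2013}]\label{picard}
If the metric \textup{(\ref{metric})} is complete and $g$ has more than $m+2$ exceptional values, then
$g$ is constant.
\end{corollary}

\begin{proof}
Completeness gives $d\equiv\infty$, so $K\equiv0$ by Theorem \ref{main}. By (\ref{kappa}) and
(\ref{id-K}) below, this means $dg\equiv0$.
\end{proof}

\begin{remark}
The number $m+2$ is optimal \cite{Ka2013}, and it enters our proof at a single place. In suitable
units $\Delta\log|K|$ equals $-(m+2)$, while each exceptional value supplies a factor of the weight
that contributes almost $+1$. Thus $m+3$ values are enough to reverse the sign; see (\ref{sum}).
\end{remark}

\section{Proof of the main theorem}
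For $\alpha,\beta\in\C$ put
$$
|\alpha,\beta|=\frac{|\alpha-\beta|}{\sqrt{1+|\alpha|^{2}}\sqrt{1+|\beta|^{2}}},\qquad
|\alpha,\infty|=\frac{1}{\sqrt{1+|\alpha|^{2}}}.
$$
This is half the chordal distance on the unit sphere, so it defines a distance on
$\C\cup\{\infty\}$ which is at most $1$. The symbols $\nabla$ and $\Delta$ always denote the gradient
and the Laplacian of $ds^{2}$. If $ds=\lambda|dz|$ locally, then for real $f$
$$
|\nabla f|^{2}=4\lambda^{-2}|f_{z}|^{2},\qquad \Delta f=4\lambda^{-2}f_{z\bar z},\qquad
K=-\Delta\log\lambda .
$$
For the metric (\ref{metric}), let $\kappa^{2}ds^{2}$ be the pull-back by $g$ of the metric of the unit
sphere. The function $\kappa^{2}$ is smooth on $\Sigma$. If $\omega=h\,dz$, then away from the poles
of $g$
\begin{equation}\label{kappa}
\kappa^{2}=\frac{4|g'|^{2}}{\lambda^{2}(1+|g|^{2})^{2}}=\frac{4|g'|^{2}}{|h|^{2}(1+|g|^{2})^{m+2}} .
\end{equation}

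We need two lemmas. The first lists some standard identities.

\begin{lemma}\label{identities}
The metric \textup{(\ref{metric})} satisfies
\begin{equation}\label{id-K}
K=-\frac{m}{2}\kappa^{2},\qquad\text{and}\qquad
\Delta\log|K|=-(m+2)\kappa^{2}\quad\text{where }K\neq0.
\end{equation}
If $\alpha\in\C\cup\{\infty\}$ and $t=|g,\alpha|^{2}$, then where $t>0$ we have
\begin{equation}\label{id-t}
\Delta\log t=-\kappa^{2},\qquad |\nabla\log t|^{2}=(t^{-1}-1)\kappa^{2}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may work away from the poles of $g$. There $\Delta\log(1+|g|^{2})=\kappa^{2}$, and
the logarithm of the modulus of a nonvanishing holomorphic function is harmonic. This gives the
first three identities. For $\alpha\neq\infty$, the last one follows from
$$
(\log t)_{z}=\frac{g'}{1+|g|^{2}}\cdot\frac{1+\alpha\bar g}{g-\alpha},\qquad
|1+\alpha\bar g|^{2}+|g-\alpha|^{2}=(1+|\alpha|^{2})(1+|g|^{2}).
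$$
For $\alpha=\infty$, it follows from $(\log t)_{z}=-g'\bar g/(1+|g|^{2})$ and $|g|^{2}=t^{-1}-1$.
\end{proof}

The second is an estimate of Calabi--Cheng--Yau type, valid for any metric.

\begin{lemma}\label{maximum}
Let $ds^{2}$ be a conformal metric with curvature $K$ on an open Riemann surface $\Sigma$, and let
$0<c\leq1$. Let $u\geq0$ be a continuous function on $\Sigma$, smooth where it is positive, such that
$$
-u^{2}\leq K\leq0\quad\text{on }\Sigma,\qquad \Delta\log u\geq cu^{2}\quad\text{on }\{u>0\}.
$$
Then $u(p)\leq 4/(c\,d(p))$ for every $p\in\Sigma$.
\end{lemma}

\begin{proof}
We may assume $u(p)>0$. Fix $0<R<d(p)$. A geodesic from $p$ of finite length that cannot be
prolonged is divergent, so $\exp_{p}$ is defined on the open disk of radius $d(p)$ in $T_{p}\Sigma$.
In polar coordinates on this disk (see \cite[Sections 4-6 and 5-5]{dC1976}),
$$
\exp_{p}^{\ast}ds^{2}=dr^{2}+J^{2}d\theta^{2},\qquad J_{rr}=-KJ,\qquad J|_{r=0}=0,\quad J_{r}|_{r=0}=1 .
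$$
Since $K\leq0$, we have $J_{r}\geq1$ and $J\geq r$. Hence $\exp_{p}$ is a local diffeomorphism. We pull
back $ds^{2}$ and $u$ by it and work on the disk, where the hypotheses on $u$ still hold.

The function $(R^{2}-r^{2})u$ attains its maximum over $\{r\leq R\}$ at a point $x$ with $r(x)<R$ and
$k:=u(x)>0$. Since $R^{2}-r^{2}$ decreases in $r$, we have $u\leq k$, and so $-K\leq k^{2}$, on the
segment from $0$ to $x$. Along this segment
$$
(J_{r}^{2}-k^{2}J^{2})_{r}=2JJ_{r}(-K-k^{2})\leq0 .
$$
Thus $J_{r}^{2}\leq1+k^{2}J^{2}$, and $\Delta r=J_{r}/J\leq 1/r+k$. At $x$ we therefore have
$$
\Delta(r^{2})=2+2r\Delta r\leq4+2Rk .
$$
This bound also holds if $x=0$, where $\Delta(r^{2})=4$. The second derivative test at $x$ now gives
$$
0\geq\Delta\log\bigl((R^{2}-r^{2})u\bigr)\geq
ck^{2}-\frac{4+2Rk}{R^{2}-r^{2}}-\frac{4r^{2}}{(R^{2}-r^{2})^{2}} .
$$
Put $M=(R^{2}-r(x)^{2})k/R$. Multiplying by $(R^{2}-r(x)^{2})^{2}/R^{2}$, we obtain
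$$
cM^{2}\leq4+2M .
$$
So either $M\leq2$ or $cM^{2}\leq4M$, and in both cases $M\leq4/c$. By the choice of $x$,
we have $Ru(p)\leq M\leq4/c$. Letting $R\to d(p)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q=m+3$ and $\eps=1/(3q)$. Choose distinct points $\alpha_{1},\dots,\alpha_{q}\in E$, and put
$L=\min_{i<j}|\alpha_{i},\alpha_{j}|$ and $t_{j}=|g,\alpha_{j}|^{2}$. Each $t_{j}$ is smooth on $\Sigma$ with
values in $(0,1]$. Define $u\geq0$ by
\begin{equation}\label{weight}
u^{2}=|K|\prod_{j=1}^{q}t_{j}^{\eps-1}\exp(t_{j}^{\eps}).
\end{equation}
Then $u$ is continuous, and it is smooth on $\{u>0\}=\{K\neq0\}$. Every factor of the product is at
least $1$, so $-u^{2}\leq K\leq0$.

By (\ref{id-t}),
$$
\Delta (t_{j}^{\eps})=t_{j}^{\eps}\bigl(\eps^{2}|\nabla\log t_{j}|^{2}+\eps\Delta\log t_{j}\bigr)
=\bigl(\eps^{2}t_{j}^{\eps-1}-(\eps+\eps^{2})t_{j}^{\eps}\bigr)\kappa^{2}
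\geq\bigl(\eps^{2}t_{j}^{\eps-1}-2\eps\bigr)\kappa^{2},
$$
and $\Delta\log (t_{j}^{\eps-1})=(1-\eps)\kappa^{2}$. Together with (\ref{id-K}) and
$q(1-3\eps)=m+2$, this shows that on $\{u>0\}$
\begin{equation}\label{sum}
\Delta\log u\geq\frac{\kappa^{2}}{2}\Bigl(-(m+2)+q(1-3\eps)+\eps^{2}\sum_{j=1}^{q}t_{j}^{\eps-1}\Bigr)
=\frac{\eps^{2}}{m}|K|\sum_{j=1}^{q}t_{j}^{\eps-1}.
\end{equation}
By the triangle inequality, at each point at most one index $j$ has $|g,\alpha_{j}|<L/2$. All other
indices satisfy $t_{j}^{\eps-1}\leq t_{j}^{-1}\leq(2/L)^{2}$. Hence
\begin{equation}\label{product}
u^{2}\leq e^{q}(2/L)^{2q-2}\,|K|\sum_{j=1}^{q}t_{j}^{\eps-1}.
\end{equation}
By (\ref{sum}) and (\ref{product}), $\Delta\log u\geq cu^{2}$ on $\{u>0\}$, where
$c=\eps^{2}m^{-1}e^{-q}(L/2)^{2q-2}\leq1$. Lemma \ref{maximum} gives
$|K(p)|^{1/2}\leq u(p)\leq C/d(p)$ with
\begin{equation}\label{constant}
C=\frac{4}{c}=36\,m(m+3)^{2}e^{m+3}\Bigl(\frac{2}{L}\Bigr)^{2m+4},
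\end{equation}
which depends only on $m$ and $L$.
\end{proof}

\section{Applications}
The statements in this section are known. We indicate how they follow from Section 2.

\subsection{Minimal surfaces and maxfaces}
An oriented minimal surface in $\R^{3}$ has induced metric $(1+|g|^{2})^{2}|\omega|^{2}$, where
$(g,\omega)$ are its Weierstrass data and $g$ is its Gauss map. For a maxface in Lorentz--Minkowski
$3$-space with Lorentzian Gauss map $g$, weak completeness means completeness of the metric given by
the same formula (see \cite[Section 3]{Ka2013}). Taking $m=2$ gives the following.

\begin{corollary}[\cite{Fu1988, Ka2013}]
In either setting, if $g$ omits five values with mutual distances $|\alpha_{i},\alpha_{j}|\geq L>0$, then
this metric satisfies \textup{(\ref{estimate})} with $C=1800\,e^{5}(2/L)^{8}$. If the metric is also
complete, then $g$ is constant.
\end{corollary}

Theorem \ref{main} makes no claim about the growth of $C$ as $L\to0$, and our exponent is not the best
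one. For minimal surfaces Fujimoto \cite{Fu1992} obtained the order $L^{-3}\log^{2}(1/L)$, and Liu
\cite{Li2026} obtained the optimal order $L^{-3}$.

\subsection{Improper affine fronts and flat fronts}
For an improper affine front in affine $3$-space with holomorphic data $(F,G)$, weak completeness
refers to the metric $2(|dF|^{2}+|dG|^{2})$. For a flat front in hyperbolic $3$-space, lifted to the
universal cover, it refers to $|\omega|^{2}+|\theta|^{2}$, where $\omega$ and $\theta$ are the canonical forms
(see \cite[Section 3]{Ka2013}). Both metrics have the form (\ref{metric}) with $m=1$. The role of $g$ is
played by the Lagrangian Gauss map $dF/dG$ and by the ratio $\theta/\omega$, respectively.

\begin{corollary}[\cite{Ka2013}]
In either setting, if $g$ omits four values with mutual distances $|\alpha_{i},\alpha_{j}|\geq L>0$, then
the metric satisfies \textup{(\ref{estimate})} with $C=576\,e^{4}(2/L)^{6}$. If the front is also weakly
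complete, then $g$ is constant.
\end{corollary}

\subsection{Totally ramified values}
The next result is due to Fujimoto \cite{Fu1992} for minimal surfaces and to Kawakami \cite{Ka2015} in
general; another proof is in \cite{Ks2026}.

\begin{theorem}
Let $\Sigma$ be an open Riemann surface with the metric \textup{(\ref{metric})}. Let
$\alpha_{1},\dots,\alpha_{q}\in\C\cup\{\infty\}$ be distinct, and let
$\nu_{1},\dots,\nu_{q}\in\{2,3,\dots\}\cup\{\infty\}$ satisfy
$$
\gamma:=\sum_{j=1}^{q}\Bigl(1-\frac{1}{\nu_{j}}\Bigr)>m+2 .
$$
Assume that every $\alpha_{j}$-point of $g$ has multiplicity at least $\nu_{j}$, where $\nu_{j}=\infty$ means
that $\alpha_{j}$ is omitted. Then \textup{(\ref{estimate})} holds with a constant depending only on $m$,
$q$, $\gamma$ and $L=\min_{i<j}|\alpha_{i},\alpha_{j}|$.
\end{theorem}

\begin{proof}
We may assume that $g$ is nonconstant. Put $\eps=(\gamma-m-2)/(3q)<1/3$, and replace the exponent
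$\eps-1$ in (\ref{weight}) by $\eps-1+1/\nu_{j}$, which is still negative. In a coordinate $z$ centered at
an $\alpha_{j}$-point of multiplicity $n\geq\nu_{j}$, we have
$$
u=O\bigl(|z|^{n-1+n(\eps-1+1/\nu_{j})}\bigr)=O(|z|^{n\eps}).
$$
So $u$ extends continuously by $0$ to these points, and $-u^{2}\leq K\leq0$ on $\Sigma$. In (\ref{sum}),
the term $q(1-3\eps)$ becomes $\gamma-3q\eps$, which again equals $m+2$. Inequality (\ref{product}) remains
true on $\{u>0\}$ because $t_{j}^{1/\nu_{j}}\leq1$. Hence Lemma \ref{maximum} applies with
$c=\eps^{2}m^{-1}e^{-q}(L/2)^{2q-2}$.
\end{proof}

\end{document}
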